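\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[IBIS groups of Lie type]{IBIS primitive groups of Lie type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20E42}

\begin{abstract}
A finite permutation group is IBIS when its irredundant bases all have one length. Mastrogiacomo and Spiga determined the primitive IBIS groups of Lie type having large base size.

We give a short proof of their theorem, with no computer calculation beyond those in the cited literature. One argument in an apartment of the building settles all parabolic actions except those on points of projective and polar spaces and two further families. The other actions need only a few explicit configurations.
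\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

Let $G$ be a permutation group on a finite set $\Omega$. A sequence of points is \term{irredundant} if each term is moved by the pointwise stabilizer of the earlier terms, and it is a \term{base} if only the identity fixes all its terms. The least length of a base is the \term{base size} $b(G)$. The group $G$ is \term{IBIS} when every irredundant base has length $b(G)$. This notion is due to Cameron and Fon-Der-Flaass~\cite{CF}, who proved that it holds exactly when the irredundant bases are the bases of a matroid.

Lucchini, Morigi and Moscatiello~\cite{LMM} reduced the classification of primitive IBIS groups to the affine and the almost simple groups. Alternating socles were then treated by Lee and Spiga~\cite{LeSp}, and sporadic socles by Lee~\cite{Lee}. For socles of Lie type, Mastrogiacomo and Spiga~\cite[Theorem~1.2]{MS} obtained the following result, which we reprove.

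\begin{theorem}\label{thrm:main}
Let $G$ be an almost simple primitive group whose socle $G_0$ is of Lie type. Assume that $b(G)\ge5$ if $G_0$ is classical and that $b(G)\ge6$ if $G_0$ is exceptional. Then $G$ is IBIS if and only if, up to permutation isomorphism, it is one of the following:
\begin{enumerate}
\item[(a)] $\SL_d(2)$ or $\Sp_d(2)$ on the non-zero vectors of $\F_2^d$, where $b(G)=d$;
\item[(b)] $\Omega_d^\pm(q)$, with $q\ge4$ even, on the non-singular $1$-subspaces, where $b(G)=d-1$;
\item[(c)] $\Sym(6)$, $\Alt(8)$ or $\Sym(8)$ in its natural action.
\end{enumerate}
\end{theorem}

Part~(c) is not stated in~\cite{MS}. These three groups belong to~\cite{LeSp}, but they satisfy the hypothesis because $\Alt(6)\cong\PSL_2(9)$ and $\Alt(8)\cong\SL_4(2)$. As in~\cite{MS}, most of the work goes into a statement which does not involve the base size.

\begin{theorem}\label{thrm:subspace}
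Let $G$ be an almost simple primitive classical group in a subspace action, with socle isomorphic neither to a group $\PSL_2(q)$ nor to $\Alt(8)$. Then $G$ is IBIS if and only if it is as in Theorem~\ref{thrm:main}\,{\rm(a)} or~{\rm(b)}, or it is $\PSL_3(4)$ on the $21$ points of the projective plane, where $b(G)=4$.
\end{theorem}

The last example should be added to~\cite[Theorem~1.3]{MS}.

The proof in~\cite{MS}, the only earlier one we know, takes the classical families in turn, reduces each to small dimension, and checks a number of small groups by computer. Our main simplification is Proposition~\ref{prop:building}. In an apartment, a point is almost always the centre of its nearest neighbours, and so is fixed by their pointwise stabilizer. On the other hand, each neighbour is moved by a root subgroup fixing the point and all the other neighbours. These two facts cannot both hold in an IBIS group. The argument takes no account of the field or of outer automorphisms, and it applies equally to exceptional groups.

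Several ingredients are borrowed. Lemma~\ref{lemma:exchange} is the exchange axiom for the matroid of~\cite{CF}. The configuration in Section~\ref{sec:linear}, the idea of recovering a non-degenerate subspace from a diagonal one in Section~\ref{sec:decompositions}, and Lemma~\ref{lemma:example} come from~\cite{MS}. The convexity of fixed point sets in spherical buildings is classical, see~\cite{Serre}. For other work on irredundant bases in groups of Lie type, see~\cite{GL}.

\subsection{Standard and non-standard actions}\label{sec:standard}
Like~\cite{MS}, we start from the known bounds on base sizes.

\begin{theorem}\label{thrm:bounds}
Let $G$ be an almost simple primitive group with point stabilizer $H$, whose socle $G_0$ is of Lie type and is not isomorphic to an alternating group.
\begin{enumerate}
\item[(i)] {\rm\cite{BLS}, \cite[Theorem~1]{Bur18}.} If $G_0$ is exceptional and $b(G)\ge6$, then $G_0$ is $E_6(q)$ or $E_7(q)$ and $H\cap G_0$ is parabolic.
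\item[(ii)] {\rm\cite{Bur07}.} If $G_0$ is classical and $b(G)\ge5$, then either the action is equivalent to a subspace action, or $G=\PSU_6(2).2$, $H=\PSU_4(3).2^2$ and $b(G)=5$.
\item[(iii)] {\rm\cite[Theorem~4.6]{FHLR}.} If $G_0=\PSL_2(q)$, then $b(G)\le4$.
\end{enumerate}
\end{theorem}

Let $G_0$ be classical, not isomorphic to $\PSL_2(q)$, with natural module $V$ of dimension $d$. If $V$ is orthogonal, we may assume that $d\ge5$, and that $d$ is even when $q$ is even. The primitive \term{subspace actions} are the following (see~\cite[Section~4.1]{KL} and~\cite[Section~5]{BG}):
\begin{enumerate}
\item\label{case:parabolic} $H\cap G_0$ is a parabolic subgroup, not necessarily maximal;
\item\label{case:decomp} $\Omega$ is a $G_0$-orbit of decompositions $V=W\oplus W'$ with $k=\dim W\le d/2$, where either $G_0=\PSL_d(q)$, $k<d/2$ and $G\nleq\mathrm{P\Gamma L}(V)$, or $G\le\mathrm{P\Gamma L}(V)$, $W$ is non-degenerate and $W'=W^\perp$ is not similar to $W$;
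\item\label{case:nonsingular} $G_0=\Omega_d^\pm(q)$, $q$ is even and $\Omega$ is the set of non-singular $1$-subspaces;
\item\label{case:forms} $G_0=\Sp_d(q)$, $q$ is even and $\Omega$ is the set of quadratic forms of a given type which polarize to the symplectic form.
\end{enumerate}
The list in~\cite{MS} also contains $\mathrm{P}\Omega_8^+(q)$ on the cosets of $G_2(q)$. This is not a subspace action in the sense of~\cite[Definition~2.1]{Bur07}, because $G_2(q)$ lies in an irreducible maximal subgroup $\Omega_7(q)$ or $\Sp_6(q)$. Hence $b(G)\le4$ there.

\subsection{Structure of the paper}\label{sec:structure}
Section~\ref{sec:preliminaries} contains the test which we use throughout. Case~\eqref{case:parabolic} occupies Section~\ref{sec:parabolic}, case~\eqref{case:decomp} occupies Section~\ref{sec:decompositions}, and cases~\eqref{case:nonsingular} and~\eqref{case:forms} occupy Section~\ref{sec:even}. Together they prove Theorem~\ref{thrm:subspace}. In Section~\ref{sec:U6} we show that the group $\PSU_6(2).2$ of Theorem~\ref{thrm:bounds}, which is absent from the list of cases in~\cite{MS}, is not IBIS.

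Theorem~\ref{thrm:main} then follows. Suppose first that $G_0$ is $\Alt(5)$, $\Alt(6)$ or $\Alt(8)$. By~\cite[Theorem~1.2]{LeSp}, an IBIS action of $G$ is either the natural one, or an action on a projective line or on the non-zero vectors of $\F_2^4$. In the last two cases $b(G)\le4$, so we obtain part~(c). For all other socles we apply Theorem~\ref{thrm:bounds}, followed by Theorem~\ref{thrm:subspace} and Section~\ref{sec:U6} if $G_0$ is classical, or by Proposition~\ref{prop:building} if $G_0$ is $E_6(q)$ or $E_7(q)$.

From now on, $G_0$ is isomorphic neither to a group $\PSL_2(q)$ nor to $\Alt(8)$.

\section{Preliminaries}\label{sec:preliminaries}

A set $S\subseteq\Omega$ \term{determines} a point $\omega$ if its pointwise stabilizer $G_{(S)}$ fixes $\omega$. We call a triple $(S,\beta,\gamma)$, with $\beta,\gamma\in\Omega$, an \term{obstruction} if
\begin{enumerate}
\item[(O1)] $S\cup\{\beta\}$ determines $\gamma$,
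\item[(O2)] $S$ does not determine $\gamma$,
\item[(O3)] $S\cup\{\gamma\}$ does not determine $\beta$.
\end{enumerate}

\begin{lemma}\label{lemma:exchange}
A group with an obstruction is not IBIS.
\end{lemma}
\begin{proof}
Put $K=G_{(S)}$. The conditions give $K>K_\gamma>K_{\gamma,\beta}=K_\beta$. Choose an irredundant sequence in $S$ with stabilizer $K$. Appending $(\gamma,\beta)$ or $(\beta)$ gives two irredundant sequences with different lengths and equal stabilizers. The same further points complete both to irredundant bases.
\end{proof}

Note that (O1) and (O3) hold if $S\cup\{\beta\}$ is a base and $S\cup\{\gamma\}$ is not. If $G$ is primitive and not regular, then (O2) holds whenever $S=\{\alpha\}$ with $\alpha\ne\gamma$. Finally, an obstruction for $G_\alpha$ becomes one for $G$ when $\alpha$ is added to $S$.

If $V$ is a symplectic, unitary or orthogonal space, we write $\Omega(V)$ for its symplectic group, its special unitary group or its group $\Omega_d^\varepsilon(q)$, respectively. We use Witt's lemma and the following facts, see~\cite[Chapter~2 and Section~4.1]{KL}.
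\begin{enumerate}
\item[(F1)] $\Omega(V)$ contains the derived subgroup of the isometry group of $V$.
\item[(F2)] Let $X\le V$ be non-degenerate of dimension at least $2$, and at least $3$ if $V$ is orthogonal. Then $\Omega(X)$, acting trivially on $X^\perp$, is a subgroup of $\Omega(V)$ which is irreducible on $X$. Moreover, $\Omega(V)$ is transitive on the subspaces isometric to $X^\perp$.
\end{enumerate}

\section{Parabolic actions: case~\eqref{case:parabolic}}\label{sec:parabolic}

\subsection{The building}\label{sec:building}
Let $G_0$ be a simple group of Lie type of twisted rank $n\ge2$, other than $\Sp_4(2)'$, $G_2(2)'$ and ${}^2F_4(2)'$. The group $\mathrm{Aut}(G_0)$ acts by isometries on the building of $G_0$ with its standard metric. An apartment $\Sigma$ is the unit sphere of $\mathbb{R}^n$, and the Weyl group $\mathcal{W}$ acts on it as a reflection group. We need three standard facts, see~\cite[Chapters~6 and~7]{AB} and~\cite[II.1.4 and II.10A.4]{BH}.
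\begin{enumerate}
\item[(B1)] The stabilizer of $\Sigma$ in $G_0$ induces $\mathcal{W}$. The stabilizer in $G_0$ of a simplex is transitive on the apartments containing that simplex.
\item[(B2)] For each closed hemisphere of $\Sigma$ bounded by a reflecting hyperplane, there is a root subgroup of $G_0$ whose fixed points in $\Sigma$ form exactly that hemisphere.
\item[(B3)] For two points of $\Sigma$ at distance less than $\pi$, the shorter arc of $\Sigma$ is the only geodesic of the building joining them. So an isometry fixing both points fixes this arc pointwise.
\end{enumerate}

\begin{proposition}\label{prop:building}
Let $G$ be primitive with socle $G_0$ and point stabilizer $H$. Suppose that $H\cap G_0$ is a parabolic subgroup with Weyl group $\mathcal{W}_J$. If $|\mathcal{W}:\mathcal{W}_J|>2n$, then $G$ is not IBIS.
\end{proposition}
\begin{proof}
The group $H$ is the stabilizer of a simplex $\sigma$ of $\Sigma$. Being maximal, $H$ stabilizes no proper face of $\sigma$, so it is transitive on the vertices of $\sigma$. Identify $\Omega$ with the orbit of the centre $\lambda$ of $\sigma$, and let $\Lambda=\lambda^{\mathcal{W}}\subseteq\Omega\cap\Sigma$. Let $\rho$ be the least distance between distinct points of $\Lambda$, and let $N$ be the set of points of $\Lambda$ at distance $\rho$ from $\lambda$. Among more than $2n$ non-zero vectors of $\mathbb{R}^n$, two have positive inner product (project along one of the vectors and use induction). Hence $\rho<\pi/2$.

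\smallskip
\emph{Step 1: $N$ determines $\lambda$.} The stabilizer $H_\Sigma$ acts linearly on $\mathbb{R}^n$ and preserves $N$. By (B1), it induces a group which contains $\mathcal{W}_J$ and is transitive on the vertices of $\sigma$. These vertices form a basis of the fixed space of $\mathcal{W}_J$, so $H_\Sigma$ fixes only the multiples of $\lambda$. Therefore $\sum_{\mu\in N}\mu$ is a multiple of $\lambda$, and a positive one because $\rho<\pi/2$. Thus $N$ lies in an open hemisphere and $\lambda$ lies in its spherical convex hull. By (B3), an isometry fixing $N$ pointwise fixes $\lambda$.

\smallskip
\emph{Step 2: for $\mu\in N$, the set $(N\setminus\{\mu\})\cup\{\lambda\}$ does not determine $\mu$.} Two distinct points of a $\mathcal{W}$-orbit do not lie in a common closed chamber, so some reflecting hyperplane strictly separates $\lambda$ from $\mu$. Its reflection moves $\mu$ strictly closer to $\lambda$, and hence maps $\mu$ to $\lambda$. So the hyperplane is the perpendicular bisector of $\lambda$ and $\mu$. Every $\nu\in N\setminus\{\mu\}$ is at distance $\rho$ from $\lambda$ and at distance at least $\rho$ from $\mu$, so it lies in the closed hemisphere containing $\lambda$. By (B2), the root subgroup of this hemisphere fixes $\lambda$ and all these $\nu$, and moves $\mu$.

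\smallskip
Now take a minimal subset $M\subseteq N$ determining $\lambda$, and take $\mu\in M$. Then $(M\setminus\{\mu\},\mu,\lambda)$ is an obstruction.
\end{proof}

A maximal parabolic subgroup of $\mathcal{W}$ has index $\binom{n+1}{k}$ in type $A_n$, and index $2^k\binom nk$ or $2^{n-1}$ in types $B_n$ and $D_n$. In types $G_2$, $I_2(8)$, $F_4$, $E_6$, $E_7$, $E_8$ the index is at least $6$, $8$, $24$, $27$, $56$, $240$. All these numbers exceed $n$, so a non-maximal parabolic subgroup has index greater than $2n$. Thus the proposition applies unless $(\mathcal{W},\mathcal{W}_J)$ has type $(A_n,A_{n-1})$, $(B_n,B_{n-1})$ or $(D_n,D_{n-1})$, where $D_3=A_3$. In particular it applies to all the exceptional groups considered here.

Using duality, triality and the Klein correspondence, we are left with three kinds of parabolic action of a classical group:
\begin{itemize}
\item $\PSL_d(q)$, with $d\ge3$, on the points of projective space;
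\item a symplectic, unitary or orthogonal group of Witt index at least $2$ on the singular points;
\item $\PSU_3(q)$ on the singular points, or $\PSU_5(q)$ on the totally singular lines.
\end{itemize}
In each of them $G\le\mathrm{P\Gamma L}(V)$.

\subsection{Linear groups}\label{sec:linear}
If $q=2$, then $G=\SL_d(2)$. An irredundant base is linearly independent, and it spans $V$ because every hyperplane is fixed pointwise by a transvection. So $G$ is IBIS with $b(G)=d$.

Let $q>2$, let $e_1,\ldots,e_d$ be a basis of $V$, let $t\in\F_q^*$, and put
\[
S=\{\la e_1\ra,\la e_2\ra,\la e_3\ra\},\qquad \beta=\la e_1+e_2+te_3\ra,\qquad\gamma=\la e_1+e_2\ra .
\]
Since $\gamma=\la e_1,e_2\ra\cap(\beta+\la e_3\ra)$, (O1) holds. The matrix $\mathrm{diag}(a,1,a^{-1},1,\ldots,1)$ with $a\ne0,1$ gives (O2). Unless $(d,q)=(3,4)$, the group $\SL_d(q)$ contains a matrix $\mathrm{diag}(a,a,b,\ldots)$ with $a\ne b$, and this gives (O3).

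Let $(d,q)=(3,4)$. The pointwise stabilizer of $S\cup\{\gamma\}$ in $\mathrm{P\Gamma L}_3(4)$ is a complement $\Sym(3)$ to $G_0$, and it acts faithfully on the three choices of $\beta$. So (O3) holds for some $t$, unless $G=G_0$. In $G_0$, the stabilizer of three collinear points is the group of $16$ elations with that axis, which fixes the line pointwise and is regular on the other points. The stabilizer of three non-collinear points has order $3$. Hence all irredundant bases of $\PSL_3(4)$ have length $4$.

\subsection{Points of polar spaces}\label{sec:polar}
Let $\F$ be the field of scalars of $V$, so that $\F=\F_{q^2}$ in the unitary case. If $|\F|=2$, then either $G=\Sp_d(2)$, which is IBIS with $b(G)=d$ by the argument used for $\SL_d(2)$, or $V$ is orthogonal and Lemma~\ref{lemma:vectors} below shows that $G$ is not IBIS.

Let $|\F|>2$. Take mutually orthogonal hyperbolic pairs $e,f$ and $e',f'$, and put
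\[
S=\{\la e\ra,\la f\ra\},\qquad\beta=\la e+e'\ra,\qquad\gamma=\la e'\ra,\qquad X=\la e,f\ra^\perp .
\]
Since $\gamma=(\beta+\la e\ra)\cap f^\perp$, (O1) holds, and $\Omega(X)$ gives (O2) by (F2). If $|\F|>3$, then the perfect group $\SL(\la e,e'\ra)$, acting dually on $\la f,f'\ra$, lies in $\Omega(V)$. Its element $\mathrm{diag}(a,a^{-1})$ with $a^2\ne1$ gives (O3).

If $|\F|=3$, let $g$ act as $-1$ on $\la e,f\ra$ and as $1$ on $X$. This gives (O3) if $V$ is symplectic or if $G=\mathrm{SO}_5(3)$. If $V$ is orthogonal and $d\ge6$, we first multiply $g$ by an element of $\mathrm{SO}(\la e,f,e',f'\ra^\perp)$ with the same spinor norm.

There remains $G=\Omega_5(3)$. Here $G_{(S)}$ has order $25920/(40\cdot27)=24$ and contains $\Omega(X)\cong\Alt(4)$. This subgroup is $2$-transitive on the four singular points of $X$. Adding two of them to $S$ gives an irredundant sequence with stabilizer of order $2$, so there is an irredundant base of length $5$. Next, in an orthogonal basis of $X$ whose vectors have equal norms, the vector $x=(1,1,0)$ has an $\Omega(X)$-orbit of length $12$. So the same is true of the singular point $\la e+x-Q(x)f\ra$, where $Q$ is the quadratic form. Adding this point to $S$ leaves a stabilizer of order at most $2$. Thus $b(G)\le4$ and $G$ is not IBIS.

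\subsection{Two unitary actions}\label{sec:unitary}
Let $e,f$ be a hyperbolic pair in the unitary space $V$, and let $w\in\la e,f\ra^\perp$ have norm $1$. For $t\in\F_{q^2}^*$, let $h_t\in\Omega(V)$ multiply $e,w,f$ by $t,t^{q-1},t^{-q}$ and fix $\la e,w,f\ra^\perp$ pointwise.

Suppose that $G_0=\PSU_3(q)$, so that $q>2$. Choose $a\in\F_{q^2}$ with $a^q\ne\pm a$, choose $b\ne0$ with $a+a^q+b^{q+1}=0$, and put
\[
S=\{\la e\ra,\la f\ra\},\qquad\beta=\la ae+bw+f\ra,\qquad\gamma=\la(a-a^q)e+f\ra .
\]
An element of $G_{(S)}$ is induced by a semisimilarity, with field automorphism $\sigma$ say, which preserves $\la w\ra$, fixes $f$ and maps $e$ to $ce$. The scalar $c$ is its multiplier, so $c\in\F_q$. If the element fixes $\beta$, then $ca^\sigma=a$. Hence $c(a-a^q)^\sigma=a-a^q$, and it fixes $\gamma$. This is (O1). For $t^{q+1}\ne1$, the element $h_t$ gives (O2). For $t$ of order $q+1$, the element $h_t=\mathrm{diag}(t,t^{-2},t)$ gives (O3), because $t^3\ne1$.

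Suppose that $G_0=\PSU_5(q)$ acts on lines. Let $e',f'$ be a hyperbolic pair orthogonal to $e,w,f$, let $a+a^q=-1$, and put
\[
S=\{\la e,e'\ra,\la f,f'\ra\},\qquad\beta=\la e,\,ae'+w+f'\ra,\qquad\gamma=\la e,f'\ra .
\]
We have $\la e\ra=\beta\cap\la e,e'\ra$ and $\la f'\ra=e^\perp\cap\la f,f'\ra$, whence (O1). The group $\SL(\la e,e'\ra)$, acting dually on $\la f,f'\ra$, gives (O2). Finally, $h_t$ with $t^{q-1}\ne1$ gives (O3).

\section{Actions on decompositions: case~\eqref{case:decomp}}\label{sec:decompositions}

We show that $G$ is never IBIS. We may assume that $G_0$ is not $\PSU_4(2)\cong\Omega_5(3)\cong\Omega_6^-(2)$. Indeed, by~\cite{ATLAS} there are five primitive actions with this socle. Those of degrees $27$, $45$, $40$, $40$ are parabolic, in characteristic $2$ or $3$, and that of degree $36$ is in case~\eqref{case:nonsingular}.

\begin{lemma}\label{lemma:projections}
Let $V=U\oplus A\oplus B\oplus U'$ and $A\oplus B=C\oplus C'$, with $A\cap C=B\cap C'=0$. Suppose that
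\[
\alpha=(U+A,\,U'+B),\qquad\beta=(U+C,\,U'+C'),\qquad\gamma=(U+B,\,U'+A)
\]
lie in $\Omega$. Then $\{\alpha,\beta\}$ determines $\gamma$.
\end{lemma}
\begin{proof}
Identify a decomposition with the projection onto its first summand along its second. Then $G$ acts through automorphisms and anti-automorphisms of the ring $\mathrm{End}(V)$, the standard duality acting as transposition. The map $\alpha-\beta$ vanishes on $U+U'$ and preserves $A+B$. It is injective on $A+B$, because a vector there on which $\alpha$ and $\beta$ agree lies in $(A\cap C)+(B\cap C')$. So some power $\epsilon$ of $\alpha-\beta$ is the projection onto $A+B$ along $U+U'$. Now $\epsilon$ commutes with $\alpha$, and $\gamma=\alpha+\epsilon-2\alpha\epsilon$.
\end{proof}

As $G$ is primitive, $(\{\alpha\},\beta,\gamma)$ is therefore an obstruction as soon as some element of $G$ fixes $\alpha$ and $\gamma$ and moves $\beta$.

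\subsection{Linear groups}
Take $A=\la a\ra$, $B=C=\la b\ra$ and $C'=\la a+b\ra$. In a basis adapted to $U\oplus A\oplus B\oplus U'$, the projections $\alpha$ and $\gamma$ are diagonal, while $\beta$ is triangular and not diagonal. If $q>2$, use a diagonal matrix of determinant $1$ with different entries on $a$ and $b$. If $q=2$, then $G=\mathrm{Aut}(G_0)$ and we use transposition.

\subsection{Non-degenerate subspaces}
We identify $(W,W^\perp)$ with $W$. By (F2), $\Omega$ consists of all subspaces isometric to $W$. Let $A$ and $B$ be mutually orthogonal non-degenerate subspaces, identified by an isometry, and let $h$ be an isometry of $A$. Write $h^*$ for the map acting as $h$ on $A$, as $h^{-1}$ on $B$ and trivially on $(A+B)^\perp$. This is the commutator of $h^{-1}$ with the isometry interchanging $A$ and $B$, so $h^*\in\Omega(V)$ by (F1).

\smallskip
\emph{Suppose that $W$ contains a non-zero singular vector.} Then $W=U\perp A$ and $W^\perp=B\perp U'$, for hyperbolic planes $A=\la e,f\ra$ and $B=\la e',f'\ra$ given by hyperbolic pairs. Let $C=\la e',f'+e\ra$, which is again a hyperbolic plane, and let $C'=C^\perp\cap(A+B)$. We have $A\cap C=0$ and hence $B\cap C'=0$, so Lemma~\ref{lemma:projections} applies. Let $h$ be an isometry of $A$ moving $\la e\ra$. Then $h^*$ fixes $\alpha$ and $\gamma$. It moves $\beta$ because $A\cap(B+C)=\la e\ra$.

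\smallskip
\emph{Suppose that $W$ contains no non-zero singular vector.} Then $V$ is unitary with $k=1$, or orthogonal with $k\le2$. Choose $r$ and $c_1,\ldots,c_r\in\F_q$, with $c_1c_r\ne0$, as follows. The last column anticipates the choice of an isometry $h$ of $W$.
\[
\begin{array}{l|c|c|l|c}
&q&r&c_1,\ldots,c_r&\text{order of }h\\\hline
V\text{ orthogonal and }k=1&\ge5&3&c_3^2\ne1,\ c_1^2+c_2^2=1-c_3^2&2\\
&3&4&1,1,1,1&2\\\hline
V\text{ unitary or }k=2&\ge3&2&c_1^2+c_2^2\ne0&q+1\\
&2&3&1,1,1&3
\end{array}
\]
The first row is possible since every element of $\F_q$ is a sum of two squares. As $\Omega_5(3)$, $\Omega_6^\pm(2)$ and the soluble group $\PSU_3(2)$ do not occur, we have $d>rk$. A non-degenerate space of dimension greater than $k$ contains a copy of $W$, so there are pairwise orthogonal $W_1,\ldots,W_r\in\Omega$, with isometries $w\mapsto w_i$ from $W$ to $W_i$. Put
\[
S=\{W_1,\ldots,W_{r-1}\},\qquad\beta=\{c_1w_1+\cdots+c_rw_r\mid w\in W\},\qquad\gamma=W_r .
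\]
The form on $\beta$ is $\sum c_i^2$ times the form on $W$. This scalar is $1$ except in the third row, where scaling does not change the isometry type. So $\beta\in\Omega$.

Let $X=(W_1+\cdots+W_{r-1})^\perp$. Since $c_r\ne0$, we have $\gamma=(X^\perp+\beta)\cap X$, which gives (O1). By the same exclusions, $\dim X\ge3$ if $V$ is orthogonal, and $\dim X>k$ always. So $\Omega(X)$ gives (O2) by (F2). Finally, take $h$ of the order shown and form $h^*$ with $A=W_1$ and $B=W_2$. It fixes every $W_i$. If it fixed $\beta$, then comparing the first and last components would give $h=1$ for $r\ge3$, and $h=h^{-1}$ for $r=2$. Neither holds, and (O3) follows.

\section{Even characteristic: cases~\eqref{case:nonsingular} and~\eqref{case:forms}}\label{sec:even}

Let $q$ be even and let $Q$ be a non-degenerate quadratic form on $V$, where $d=2m+2\ge4$. Write
\[
V=\la v,w\ra\perp\la e_1,f_1\ra\perp\cdots\perp\la e_m,f_m\ra,
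\]
where the $e_i,f_i$ are hyperbolic pairs and $Q(v)=(v,w)=1$. Let $t$ generate $\F_q^*$. Let $\Gamma$ be the group of semilinear bijections $g$ with $Q(z^g)=Q(z)^\sigma$ for all $z$, where $\sigma$ is the field automorphism of $g$. Since every scalar is a square, $\Gamma$ maps isomorphically onto the projective semisimilarity group. For $\delta\in\{0,1\}$, it acts on
\[
X_\delta=\{z\in V\setminus\{0\}\mid Q(z)=\delta\}.
\]
We identify $X_1$ with the set of non-singular points and, when $q=2$, we identify $X_0$ with the set of singular points.

For non-singular $a$, let $r_a\colon z\mapsto z+(z,a)Q(a)^{-1}a$ be the reflection in $a$. The subgroup $\Omega(V)$ has index $2$ in $\mathrm{O}(V)$ and contains no reflection. A non-trivial isometry fixing a hyperplane $a^\perp$ pointwise exists only if $a$ is non-singular, and then it is $r_a$. For these facts see~\cite[Chapter~11]{Taylor}.

\subsection{Action on vectors}
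The next two lemmas settle case~\eqref{case:nonsingular} and the case postponed in Section~\ref{sec:polar}.

\begin{lemma}\label{lemma:example}
If $q\ge4$, then $\Omega(V)$ is IBIS on $X_1$, with base size $d-1$.
\end{lemma}
\begin{proof}
A $2$-subspace $L$ is totally singular or, since $q\ge4$, spanned by two non-singular vectors $a,b$. Accordingly, $L^\perp$ is fixed pointwise by a Siegel transformation or by $r_ar_b$, and these are non-trivial elements of $\Omega(V)$. So a set of vectors is a base exactly when its span has dimension at least $d-1$. An irredundant base is linearly independent, and therefore has length $d-1$.
\end{proof}

\begin{lemma}\label{lemma:vectors}
Let $d\ge6$, $\delta\in\{0,1\}$ and $\Omega(V)\le G\le\Gamma$. If $q=2$ or $G\ne\Omega(V)$, then $G$ has an obstruction in $X_\delta$.
\end{lemma}
\begin{proof}
Let $E$ be the $\F_2$-span of $v$ and the $e_i,f_i$ with $i<m$, and let $S=E\cap X_\delta$. Then $S$ spans $E$ over $\F_2$: it contains $v,v+e_i,v+f_i$ if $\delta=1$, and $e_i,f_i,v+e_1+f_1$ if $\delta=0$. Define three vectors of $X_\delta$ by
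\[
x=e_m+\delta v,\qquad y=f_m+\delta v,\qquad\beta=tw+e_1+(\delta+t^2Q(w))f_1 .
\]
An element of $\Gamma$ fixing $S\cup\{\beta\}$ pointwise is linear, because $(v,\beta)=t$. So it fixes $\la e_m,f_m\ra^\perp$ pointwise. Observe also that $r_vr_{v+f_m}$ fixes $S$ pointwise and moves $x$, while $r_vr_{v+e_m}$ fixes $S\cup\{x\}$ pointwise and moves $y$.

Suppose that $q=2$ and $G=\Omega(V)$. The only non-trivial isometry of $\la e_m,f_m\ra$ is a reflection, so $S\cup\{\beta\}$ is a base. As $S\cup\{x\}$ is not a base, $(S,\beta,x)$ is an obstruction.

Suppose that there is some $g\in G\setminus\Omega(V)$. The set $S\cup\{x,\beta\}$ is a base, since it spans $e_m^\perp$ and $e_m$ is singular. On the basis $v,e_1,f_1,\ldots,e_m,f_m$ of $v^\perp$, both $Q$ and its bilinear form take values in $\F_2$, so $g$ preserves these values. By Witt's lemma, some $h\in\mathrm{O}(V)$ agrees with $g$ on this basis. Replacing $h$ by $r_vh$ if necessary, we have $h\in\Omega(V)$. Then $gh^{-1}$ is a non-trivial element of $G$ fixing $S\cup\{x,y\}$ pointwise. Hence $(S\cup\{x\},\beta,y)$ is an obstruction.
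\end{proof}

\subsection{Action on quadratic forms}
In case~\eqref{case:forms}, take $Q\in\Omega$, so that $\mathrm{O}(V)\le G_Q\le\Gamma$. The forms with the same polarization as $Q$ are the maps $Q_a\colon z\mapsto Q(z)+(z,a)^2$ for $a\in V$, and $Q_a^g=Q_{a^g}$ for $g\in G_Q$. The Arf invariants of $Q$ and $Q_a$ differ by $Q(a)$, so $Q_a\in\Omega$ exactly when $Q(a)$ has trace $0$ over $\F_2$ (compare~\cite[Section~6]{GLS}). We thus identify $\Omega$, as a $G_Q$-set, with a set of vectors containing $X_0$. If $d\ge6$, then Lemma~\ref{lemma:vectors} gives an obstruction for $G_Q$, and hence for $G$.

Let $d=4$, so that $q\ge4$. Some non-zero scalar has trace $0$, so $\Omega$ contains non-zero multiples $v'$ of $v$ and $w'$ of $w$. Put $S=\{e_1,te_1,v'\}$. An element of $G_Q$ fixing $S\cup\{w'\}$ pointwise is linear and fixes $e_1^\perp$ pointwise, so it is trivial. The reflection $r_v$ fixes $S\cup\{f_1\}$ pointwise, and $r_{v+e_1}$ fixes $S$ pointwise and moves $f_1$. So $(S,w',f_1)$ is an obstruction for $G_Q$. This completes the proof of Theorem~\ref{thrm:subspace}.

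\section{The group $\PSU_6(2).2$ of degree $1408$}\label{sec:U6}

Let $G=\PSU_6(2).2$, with point stabilizer $G_\alpha=\PSU_4(3).2^2$. Since $b(G)=5$, it is enough to find an irredundant sequence of length $6$.

The subdegrees are $1$, $567$ and $840$, see~\cite{WebAtlas}. The normal subgroup $K=\PSU_4(3)\cong\mathrm{P}\Omega_6^-(3)$ has index $4$ in $G_\alpha$, so it is transitive on the suborbit of odd length $567$. By~\cite{ATLAS}, up to automorphisms $K$ has only one transitive action of this degree. It is the action on the orthonormal frames of $\F_3^6$ with the form $\sum x_i^2$, where a frame is a set of six pairwise orthogonal points spanned by vectors of norm $1$.

Let $F=\{\la e_1\ra,\ldots,\la e_6\ra\}$ be the standard frame. For $2\le i\le5$, let $F_i$ be the frame consisting of $\la e_1\ra$, $\la e_i\ra$ and the four points $\la\sum_{j\ne1,i}\pm e_j\ra$ with an even number of minus signs. The map changing the signs of $e_i$ and $e_6$ is a product of two reflections in vectors of norm $1$, so it induces an element of $K$. It fixes $F$ and every $F_j$ with $j\ne i$, and it moves $F_i$. Hence $(\alpha,F,F_2,F_3,F_4,F_5)$ is irredundant and $G$ is not IBIS. The proof of Theorem~\ref{thrm:main} is complete.

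\end{document}
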